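\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Levi}{\mathscr{L}}
\newcommand{\Euc}{\mathrm{Euc}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Invariant metrics on wHHR manifolds]{A short proof of the comparison theorem for weakly holomorphic homogeneous regular manifolds}
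\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmer proved that on a weakly holomorphic homogeneous regular Stein manifold the Bergman metric is complete, has bounded geometry, and is biLipschitz to the Kobayashi metric. We give a short proof, in which one explicit plurisubharmonic function is used to compare the manifold with the unit ball at a single point. The argument yields an explicit biLipschitz constant, and it needs only a complete K\"ahler metric in place of the Stein hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The Bergman and Kobayashi metrics come from very different extremal problems, and comparing them requires some hypothesis on the manifold. They are known to be uniformly biLipschitz on
\begin{enumerate}
\item pseudoconvex domains of finite type in $\Cb^2$~\cite{Catlin},
\item holomorphic homogeneous regular manifolds~\cite{LSY,Yeung}, and
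\item simply connected complete K\"ahler manifolds with pinched negative sectional curvature~\cite{WY}.
\end{enumerate}
Zimmer~\cite{Z25} found one condition which covers all three cases. The aim of this note is to give a simpler proof of his theorem.

Below, $\Bb \subset \Cb^m$ is the unit ball, $g_{\Euc}$ is the Euclidean metric, and $\Levi$ is the Levi form.

\begin{definition}\cite{Z25}\label{defn:wHHR}
A complex $m$-manifold $M$ is \emph{weakly holomorphic homogeneous regular} (\textsf{wHHR}) if, for some $s_0>0$, each point of $M$ is the center $\Phi(0)$ of a holomorphic embedding $\Phi:\Bb \to M$ such that $\Levi(\phi\circ\Phi) \geq s_0^2 g_{\Euc}$ on $\Bb$ for some $\Cc^2$ plurisubharmonic function $\phi : M \to [0,1]$.
\end{definition}

For Stein manifolds the next result is~\cite[Theorem 1.7]{Z25}.

\begin{theorem}[see Section~\ref{sec:proofs} below]\label{thm:main}
Suppose $M$ is a \textsf{wHHR} manifold which admits a complete K\"ahler metric (for instance, $M$ is Stein). Then:
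\begin{enumerate}
\item The Bergman metric $g_M$ is a complete K\"ahler metric with bounded geometry: its injectivity radius is positive, and its curvature tensor $R$ satisfies $\sup_M \norm{\nabla^q R}_{g_M}<\infty$ for every $q \geq 0$.
\item $g_M$ is uniformly biLipschitz to the Kobayashi metric $k_M$.
\end{enumerate}
\end{theorem}

The existence of a complete K\"ahler metric is of course necessary for part (1).

\subsection{A pointwise version}
We will deduce Theorem~\ref{thm:main} from a statement about one point.

\begin{definition}\label{defn:chart}
Given $s \in (0,1]$, an \emph{$s$-chart at $\zeta \in M$} is a pair $(\Phi,\phi)$ where $\Phi$ is a holomorphic embedding of a neighborhood of $\overline{\Bb}$ into $M$ with $\Phi(0)=\zeta$, the function $\phi : M \to [0,1]$ is continuous and plurisubharmonic, and $\Levi(\phi\circ\Phi) \geq s^2 g_{\Euc}$ on $\Bb$.
\end{definition}

If $(\Phi,\phi)$ is as in Definition~\ref{defn:wHHR} and $0<s<\min\{s_0,1\}$, then replacing $\Phi(z)$ by $\Phi(sz/s_0)$ produces an $s$-chart. So a \textsf{wHHR} manifold has an $s$-chart at every point, for one fixed $s$.

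\begin{theorem}[see Section~\ref{sec:proofs} below]\label{thm:pointwise}
For every $m \in \Nb$ and $s \in (0,1]$ there are positive constants $\iota$ and $(A_q)_{q \geq 0}$ such that: If a complex $m$-manifold $M$ admits a complete K\"ahler metric and has an $s$-chart at $\zeta$, then $g_M$ is defined and positive definite near $\zeta$, and
\begin{enumerate}
\item for all $X \in T^{1,0}_\zeta M$,
$$
e^{-(m+2)/s^2}\, k_M(\zeta;X) \leq \sqrt{\frac{g_M(X,\bar X)}{m+1}} \leq e^{(m+2)/s^2}\, k_M(\zeta;X),
$$
\item $\norm{\nabla^q R|_\zeta}_{g_M} \leq A_q$ for all $q \geq 0$,
\item the exponential map of $g_M$ at $\zeta$ is defined on the ball of radius $\iota$ and embeds it in $M$.
\end{enumerate}
\end{theorem}

The same rescaling gives an $s$-chart at $\zeta$ whenever the weak squeezing function of~\cite{Z25} exceeds $s$ at $\zeta$. Hence Theorem~\ref{thm:pointwise} also contains the pointwise results~\cite[Theorems 1.11 and 8.1]{Z25}.

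\subsection{Earlier work}
Two classical ideas underlie both Zimmer's proof and this one. Sibony~\cite{Sibony} bounded the Kobayashi metric from below by adding a logarithmic pole to a bounded plurisubharmonic function. Using such a function as a weight in H\"ormander's estimate~\cite{Hormander} bounds the Bergman kernel and metric from below; see Greene--Wu~\cite{GW} and Catlin~\cite[Section 6]{Catlin}. Besides~\cite{Z21,Z25}, the closest arguments are those of Fu~\cite{Fu}, who uses the two ideas side by side on domains, and Chen~\cite{Chen}, who treats Teichm\"uller space. On complete K\"ahler manifolds, the qualitative nondegeneracy of $g_M$ is recorded in~\cite[Lemma 1.2]{BD}. Cauchy estimates are used to control the derivatives of the Bergman kernel in~\cite{Chen,WY}.

The proof in~\cite{Z25} first estimates the pluricomplex Green function with a moving pole. From this it derives bounds on the Kobayashi metric and distance, and then completeness. It next uses the Green function, an auxiliary strictly plurisubharmonic weight, and an auxiliary K\"ahler metric to interpolate jets of arbitrary square integrable holomorphic functions.

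Here the Green function, the distance estimates, and the auxiliary weight and metric all disappear. The simplification comes from two explicit choices.
\begin{enumerate}
\item The pole is inserted by adding $\log\abs{z}^2+1-\abs{z}^2$ to $s^{-2}\phi$ on $\Bb$. No cutoff is needed, and the maximum principle immediately gives the best possible bound on $k_M$.
\item Only a constant and a linear function have to be extended to $M$. For homogeneous polynomials we can use $1-\abs{z}^2$ as the cutoff, and then the $L^2$ estimate reduces to computing $\int_0^1 r\,dr$.
\end{enumerate}
Completeness comes for free from part (3) of Theorem~\ref{thm:pointwise}. Apart from textbook facts, the only result we quote is the $L^2$ existence theorem for $\bar\partial$.

\section{Preliminaries}

\subsection{Notations}
Manifolds are connected and $\abs{\cdot}$ is the Euclidean norm. We normalize $\Levi(\abs{z}^2)=g_{\Euc}$ and understand inequalities between Levi forms in the sense of distributions.

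\medskip

\noindent\emph{Charts:} Once an $s$-chart $(\Phi,\phi)$ at $\zeta$ is fixed, we identify the domain of $\Phi$ with its image. Thus $\overline{\Bb} \subset M$, $\zeta = 0$, and $\Levi(\phi) \geq s^2 g_{\Euc}$ on $\Bb$. The chain rule lets us move the center.

\begin{observation}\label{obs:recenter}
If $p \in \frac12\Bb$, then $z \mapsto \Phi(p+z/2)$ and $\phi$ form an $(s/2)$-chart at $p$.
\end{observation}

\noindent\emph{Forms:} For an $(m,0)$-form $u$ on $M$, let $\abs{u}^2 := 2^{-m}i^{m^2} u \wedge \bar u$ and $\norm{u}_M^2 := \int_M \abs{u}^2$. On $\Bb$ we write $u = \hat u\, dz$, where $dz := dz^1 \wedge \dots \wedge dz^m$. Then $\abs{u}^2 = \abs{\hat u}^2 d\Leb$, and so $\norm{\hat u}_{\Bb} \leq \norm{u}_M$, where $\norm{\cdot}_{\Bb}$ is the norm of $L^2(\Bb)$.

\subsection{Solutions to $\bar\partial$}
We need H\"ormander's theorem in the following form, which is a special case of Demailly's version for complete K\"ahler manifolds.

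\begin{theorem}[{\cite[Th\'eor\`eme 5.1]{Demailly}}]\label{thm:dbar}
Suppose $M$ is a complex $m$-manifold which admits a complete K\"ahler metric, $\overline{\Bb} \subset M$ is a closed coordinate ball, and $w \not\equiv -\infty$ is a plurisubharmonic function on $M$ with $\Levi(w) \geq c\, g_{\Euc}$ on $\Bb$ for some constant $c>0$.

Let $v$ be a $\bar\partial$-closed $(m,1)$-form with bounded measurable coefficients, equal to $\sum_j v_j\, d\bar z^j \wedge dz$ on $\Bb$ and to zero elsewhere. Then there is a locally square integrable $(m,0)$-form $u$ on $M$ with $\bar\partial u = v$ and
$$
\int_M \abs{u}^2 e^{-w} \leq \frac1c \int_{\Bb} \sum_j \abs{v_j}^2 e^{-w}\, d\Leb,
$$
provided the last integral is finite.
\end{theorem}

In~\cite{Demailly} the right hand side is $\int_M \abs{v}^2_{i\partial\bar\partial w}e^{-w}$, formed with the absolutely continuous part of $i\partial\bar\partial w$. For $(m,1)$-forms this density does not depend on a background metric. In our setting it vanishes off $\Bb$ and is at most $c^{-1}\sum_j \abs{v_j}^2 d\Leb$ on $\Bb$.

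\section{A plurisubharmonic function with a pole}

This section contains the one construction on which both metric estimates rest. For the remainder of the paper, fix an $s$-chart $(\Phi,\phi)$ in a complex $m$-manifold $M$. Define
$$
\psi := s^{-2}\phi + h, \qquad \text{where} \qquad
h := \begin{cases} \log\abs{z}^2+1-\abs{z}^2 & \text{on } \Bb, \\ 0 & \text{on } M \setminus \Bb. \end{cases}
$$

\begin{lemma}\label{lem:psi}
The function $\psi$ is plurisubharmonic and $\psi \leq s^{-2}$ on $M$.
\end{lemma}

\begin{proof}
The function $\log t+1-t$ is nonpositive and vanishes together with its derivative at $t=1$. So $h \leq 0$, which gives the bound, and $h$ is $\Cc^1$ across $\partial\Bb$. As $h$ is smooth up to $\partial \Bb$ from either side, $\Levi(h)$ has no mass on $\partial\Bb$. Further, $\Levi(h) \geq -g_{\Euc} \geq -s^{-2}\Levi(\phi)$ on $\Bb$ and $\Levi(h)=0$ off $\overline{\Bb}$. Hence $\Levi(\psi) \geq 0$ on $M$. Since $\psi : M \to [-\infty,\infty)$ is continuous, it is plurisubharmonic.
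\end{proof}

\section{The Kobayashi metric}

Here we apply the maximum principle to $\psi$. Recall that $k_M(\zeta;X)$ is the infimum of $\abs{\xi}$ over all $\xi \in \Cb$ and all holomorphic maps $\varphi$ from the unit disk $\Db$ to $M$ with $\varphi(0)=\zeta$ and $\xi\varphi'(0)=X$.

\begin{proposition}\label{prop:kob}
Let $\rho := e^{(s^{-2}-1)/2}$. Then $\rho^{-1}\abs{X} \leq k_M(0;X) \leq \abs{X}$ for all $X \in \Cb^m$.
\end{proposition}

\begin{proof}
The upper bound holds because $\Bb \subset M$. For the lower bound, suppose $\varphi : \Db \to M$ is holomorphic with $\varphi(0)=0$ and $\varphi'(0) \neq 0$. The function $\psi(\varphi(\lambda)) - \log\abs{\lambda}^2$ is subharmonic on $\Db \setminus\{0\}$. As $\lambda \to 0$ it tends to
$$
s^{-2}\phi(0)+\log\abs{\varphi'(0)}^2+1,
$$
so it extends subharmonically to $\Db$. Its upper limit at $\partial\Db$ is at most $s^{-2}$. By the maximum principle, $\log\abs{\varphi'(0)}^2+1 \leq s^{-2}$, that is, $\abs{\varphi'(0)} \leq \rho$.
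\end{proof}

\begin{remark}
For $s<1$ the lower bound is attained on $M=\rho\Bb$, with $\phi = s^2\abs{z}^2$ on $\Bb$ and $\phi = s^2(1+\log\abs{z}^2)$ elsewhere.
\end{remark}

\section{The Bergman kernel and metric}

We now use $\psi$ as a weight, and assume that $M$ admits a complete K\"ahler metric.

Let $\Hc(M)$ be the Hilbert space of holomorphic $(m,0)$-forms $F$ with $\norm{F}_M<\infty$, and let $(F_j)_{j \geq 0}$ be an orthonormal basis. On $\Bb$, the Bergman kernel is represented by
$$
K_M(z) := \sum_j |\hat F_j(z)|^2 = \sup\left\{ |\hat F(z)|^2 : F \in \Hc(M),\ \norm{F}_M \leq 1\right\},
$$
and $g_M := \Levi(\log K_M)$ wherever $K_M>0$. When $K_M(0)>0$, Bergman's formula (see~\cite{Kobayashi}) says that $g_M(X,\bar X) = J_M(X)/K_M(0)$ at the origin, where
$$
J_M(X) := \sup\left\{ |d\hat F_0(X)|^2 : F \in \Hc(M),\ \norm{F}_M \leq 1,\ \hat F(0)=0\right\}
$$
and $d\hat F_0$ is the differential of $\hat F$ at $0$. (To check this, use a basis in which all but one element vanishes at $0$.) For the ball itself, $K_{\Bb}(z) = m!\,\pi^{-m}(1-\abs{z}^2)^{-m-1}$ and $g_{\Bb} = (m+1)g_{\Euc}$ at the origin.

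\begin{proposition}\label{prop:berg}
Let $\Lambda := 1+e^{(m+1)/s^2}$. Then:
\begin{enumerate}
\item $K_M \leq K_{\Bb}$ on $\Bb$, and $K_M(0) \geq \Lambda^{-2}K_{\Bb}(0)$.
\item $\Lambda^{-2}(m+1)g_{\Euc} \leq g_M \leq \Lambda^{2}(m+1)g_{\Euc}$ at the origin.
\end{enumerate}
\end{proposition}

The proposition will follow from the cases $k=0,1$ of the next lemma.

\begin{lemma}\label{lem:extend}
If $f$ is a homogeneous holomorphic polynomial of degree $k$ and $N := m+k$, then there exists $F \in \Hc(M)$ with
$$
\hat F = f + O(\abs{z}^{k+1}) \qquad \text{and} \qquad \norm{F}_M \leq \left(1+e^{N/s^2}\right)\norm{f}_{\Bb}.
$$
\end{lemma}

\begin{proof}
Let $w := N(\psi+s^{-2}\phi)$. By Lemma~\ref{lem:psi}, $w$ is plurisubharmonic, $w \leq 2N/s^2$ on $M$, and $\Levi(w) \geq N g_{\Euc}$ on $\Bb$. By the definition of $\psi$,
\begin{equation}\label{eqn:pole}
w - N\log\abs{z}^2 \quad \text{is nonnegative and bounded on } \Bb\setminus\{0\}.
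\end{equation}
Let $\mu$ be the Lipschitz form equal to $(1-\abs{z}^2)f\,dz$ on $\Bb$ and to zero elsewhere. Then $\bar\partial\mu$ equals $-f\sum_j z^j d\bar z^j \wedge dz$ on $\Bb$ and zero elsewhere. Put $a := \int_{\partial\Bb}\abs{f}^2$, so that $\norm{f}_{\Bb}^2 = a/(2N)$ by polar coordinates. Theorem~\ref{thm:dbar} and Equation~\eqref{eqn:pole} provide $u$ with $\bar\partial u = \bar\partial\mu$ and
\begin{equation}\label{eqn:L2}
\int_M \abs{u}^2e^{-w} \leq \frac1N\int_{\Bb}\abs{f}^2\abs{z}^{2-2N}d\Leb = \frac aN\int_0^1 r\,dr = \norm{f}_{\Bb}^2.
\end{equation}
So $F := \mu-u$ is holomorphic, and $\norm{F}_M \leq \norm{\mu}_M+\norm{u}_M \leq (1+e^{N/s^2})\norm{f}_{\Bb}$.

By Equations~\eqref{eqn:pole} and~\eqref{eqn:L2}, the holomorphic function $\hat F-f = -\abs{z}^2f-\hat u$ is square integrable on $\Bb$ against $\abs{z}^{-2N}$. Its homogeneous Taylor terms $P_j$ are orthogonal on every sphere centered at $0$, so each $P_j$ has the same property. But
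$$
\int_{\Bb}\abs{P_j}^2\abs{z}^{-2N}d\Leb = \int_{\partial\Bb}\abs{P_j}^2 \cdot \int_0^1 r^{2(j-k)-1}dr,
$$
which forces $P_j=0$ for $j \leq k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:berg}]
Restriction to $\Bb$ does not increase norms, so $K_M \leq K_{\Bb}$ and $J_M \leq J_{\Bb}$. Homogeneous polynomials of different degrees are orthogonal in $L^2(\Bb)$. So the suprema $K_{\Bb}(0)$ and $J_{\Bb}(X)$ are attained by a constant and by a linear function, respectively. Applying Lemma~\ref{lem:extend} to these two functions gives $K_M(0) \geq \Lambda^{-2}K_{\Bb}(0)$ and $J_M(X) \geq \Lambda^{-2}J_{\Bb}(X)$. This proves (1), and dividing the bounds for $J_M(X)$ by those for $K_M(0)$ proves (2).
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:pointwise}}\label{sec:proofs}

It remains to combine the two propositions. Call a constant \emph{uniform} if it depends only on $m$, $s$, and the order of any derivative involved.

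\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
(1). By Propositions~\ref{prop:kob} and~\ref{prop:berg},
$$
\Lambda^{-1}k_M(0;X) \leq \sqrt{\frac{g_M(X,\bar X)}{m+1}} \leq \Lambda\rho\, k_M(0;X).
$$
Since $s \leq 1$, we have $\Lambda \leq \Lambda\rho \leq 2e^{(m+1)/s^2}e^{(s^{-2}-1)/2} \leq e^{(m+2)/s^2}$.

(2). Applying Proposition~\ref{prop:berg} to the charts in Observation~\ref{obs:recenter} gives a uniform $C>1$ with
\begin{equation}\label{eqn:half}
K_M \geq C^{-1} \qquad \text{and} \qquad C^{-1}g_{\Euc} \leq g_M \leq Cg_{\Euc} \qquad \text{on } \tfrac12\Bb.
\end{equation}
By the Cauchy--Schwarz inequality, the series $\beta(z,z') := \sum_j \hat F_j(z)\overline{\hat F_j(\overline{z'})}$ converges on $\Bb\times\Bb$, with partial sums bounded by $\sqrt{K_{\Bb}(z)K_{\Bb}(z')}$. So $\beta$ is holomorphic, and Cauchy's estimates uniformly bound each derivative of $K_M(z) = \beta(z,\bar z)$ on $\frac12\Bb$. With Equation~\eqref{eqn:half}, this uniformly bounds on $\frac12\Bb$ the matrix of $g_M = \Levi(\log K_M)$, its inverse, the Christoffel symbols $\Gamma$, and each of their derivatives. As $\norm{\nabla^qR}^2_{g_M}$ is a fixed polynomial in these quantities, (2) follows.

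(3). Geodesics solve $\ddot x = -\Gamma(x)(\dot x,\dot x)$, and $\Gamma$ is uniformly bounded in $\Cc^2(\frac12\Bb)$. By the standard estimates for the dependence of solutions on initial data, there is a uniform $\delta>0$ such that $\exp_0$ is defined on $\{\abs{X}<\delta\}$, maps this ball into $\frac12\Bb$, and has uniformly bounded second derivatives there. The derivative of $\exp_0$ at $0$ is the identity. So after a uniform decrease of $\delta$, the derivative is within $1/2$ of the identity on the whole ball, and $\exp_0$ embeds the ball. By Equation~\eqref{eqn:half}, this ball contains a $g_M$-ball of uniform radius $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:pointwise} applies at every point of $M$ with the same $s$. So $g_M$ is a K\"ahler metric on $M$, it is uniformly biLipschitz to $k_M$, each $\nabla^qR$ is bounded, and the injectivity radius is at least $\iota$. In particular, a unit speed geodesic can be continued for time $\iota/2$ past any of its points. Hence $g_M$ is complete by the Hopf--Rinow theorem.
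\end{proof}

\begin{remark}
Although we did not need it, Proposition~\ref{prop:kob} also recovers~\cite[Theorem 1.5]{Z25}, that every \textsf{wHHR} manifold is Kobayashi complete. By Observation~\ref{obs:recenter} there is a uniform $c>0$ with $c\abs{X} \leq k_M(p;X) \leq 2\abs{X}$ for $p \in \frac12\Bb$ in every $s$-chart. By the lower bound, the Kobayashi pseudodistance is a distance, and its open balls of radius $c/2$ are relatively compact. So a Cauchy sequence has a subsequence converging in $M$, and by the upper bound this subsequence converges in the Kobayashi distance.
\end{remark}

\end{document}
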